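\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Symbolic and ordinary powers of space curves]
{Prime Ideals Whose Symbolic and Ordinary Powers Agree up to a
Prescribed Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a prime ideal in a regular ring $R$. A question going back
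to Huneke asks whether the equality $P^{(n)}=P^n$ for all $n$ can be
tested on the exponents $n\leq \dim R$, or at least on the exponents up
to a bound depending only on $R$. We show that the answer is negative,
already in dimension four, which is the least possible. For every
$N\geq 4$ we find a smooth curve of genus three in $\PP^3_\CC$ whose
ideal $P$ satisfies $P^{(n)}=P^n$ if and only if $n\leq N$. Over every
infinite field such curves exist for arbitrarily large $N$. Their
symbolic Rees algebras are not Noetherian. We deduce that no regular
local ring of dimension at least four which contains an infinite field
admits a uniform bound.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a prime ideal in a regular ring $R$, and let
$P^{(n)}=P^nR_P\cap R$ be its $n$th symbolic power.

Huneke \cite{Hu} proved that if $R$ is local of dimension three and $P$
has height two, then $P^{(2)}=P^2$ forces $P$ to be a complete
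intersection, so that $P^{(n)}=P^n$ for all $n$. He raised the question
whether there is a similar finite test in general, see
\cite{GHV,DDGHN,MN}. That is, one looks for a number $N$ such that
\begin{equation}\label{test}
P^{(n)}=P^n \text{ for all } n\leq N
\quad\Longrightarrow\quad
P^{(n)}=P^n \text{ for all } n.
\end{equation}
The natural candidates are the height of $P$ and the dimension of $R$.
The weakest uniform version asks for some $N$ which depends only on $R$.

Guardo, Harbourne and Van Tuyl \cite{GHV} showed that for radical
ideals the height is not enough. In their example, which has height two
in four variables, the first inequality occurs at $n=3$. The dimension
is enough for the ideals of arithmetically Cohen--Macaulay local
complete intersections of codimension two in projective space, see
\cite{CFG}. For squarefree monomial ideals Monta\~no and
N\'u\~nez-Betancourt \cite{MN} gave a bound in terms of the number of
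generators, and a bound of this kind for symbolic $F$-split ideals is
given in \cite{DMN}. We are not aware of an earlier example of a prime
ideal for which \eqref{test} fails with $N=\dim R$. The purpose of this
paper is to show that no bound depending only on $R$ exists.

In Section 1 we consider a smooth quartic surface $S\subset\PP^3$
together with a sequence $(H_i)_{i\in\ZZ}$ of divisor classes, each of
which embeds $S$ as a quartic, such that $H_0$ is the hyperplane class
and $H_{i-1}+H_{i+1}=kH_i$. We call such a sequence a {\em $k$-chain}.
We determine which of the classes $nH_1+bH_0$ with $n\geq0$ have
sections, and how these sections multiply.

In Section 2 we show that $k$-chains exist over $\CC$ for all $k\geq3$,
and over any infinite field for $k=3,7,18,47,\ldots$. Surfaces of this
kind are known from the study of automorphisms of K3 surfaces, see
Oguiso \cite{Og} and Festi, Garbagnati, van Geemen and van Luijk
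\cite{FGGL}.

Section 3 contains the main result, Theorem \ref{main}. Let $k\geq5$,
and let $P\subset K[x_0,\ldots,x_3]$ be the ideal of a smooth curve in
the class $H_{-1}$. This curve has degree $2k$ and genus $3$. We prove
that
\[
P^{(n)}=P^n \quad\text{if and only if}\quad n<k.
\]
The technique of placing a curve on a quartic whose nef cone has an
irrational boundary, and of filtering the powers of its ideal sheaf by
the equation of the quartic, is due to Cutkosky \cite{Cu}, see also
\cite{CHST}. In those papers it is used to compute asymptotic
invariants. Here we use it to control the low powers.

In Section 4 we describe the degrees of the generators of the symbolic
Rees algebra of $P$. There are infinitely many of them. Thus the
equality of any fixed number of powers does not even imply that this
algebra is Noetherian.

In Section 5 we pass to an arbitrary regular local ring of dimension
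$d\geq4$ containing an infinite field. We show in Theorem \ref{local}
that for each $h$ with $2\leq h\leq d-2$, no number $N$ makes
\eqref{test} true for all primes of height $h$.

\section{Some Preliminaries on Quartic Surfaces}

Throughout, $K$ is an infinite field, $R=K[x_0,\ldots,x_3]$, and $\mm$
is the graded maximal ideal of $R$. Let $S\subset\PP^3_K$ be a smooth
quartic surface with equation $Q$ and hyperplane class $H$. We write
$\Pic S$ additively and abbreviate $H^i(S,L)$ by $H^i(L)$. Recall that
$\omega_S\cong\OO_S$, that $H^1(\OO_S)=0$, and that
$\bigoplus_tH^0(tH)=R/(Q)$.

\begin{Lemma}\label{vanishing}
If $L\in\Pic S$ is zero or very ample, then $H^1(L)=0$.
\end{Lemma}

\begin{proof}
We may assume that $L$ is very ample and $K$ is algebraically closed.
By Bertini's theorem there is an integral curve $\Gamma\in|L|$. Since
$H^0(\OO_\Gamma)=K$ and $H^1(\OO_S)=0$, the exact sequence
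$0\to\OO_S(-\Gamma)\to\OO_S\to\OO_\Gamma\to0$ gives $H^1(-L)=0$. Now
apply Serre duality.
\end{proof}

We say that $L\in\Pic S$ is a {\em quartic class} if it is the pullback
of the hyperplane class under an isomorphism from $S$ onto a smooth
quartic surface in $\PP^3_K$. In this case $L$ is very ample, $L^2=4$,
$\dim_KH^0(L)=4$, and the ring $\bigoplus_tH^0(tL)$ is generated in
degree one.

Let $k\geq3$ be an integer. A {\em $k$-chain} on $S$ is a sequence
$(H_i)_{i\in\ZZ}$ of quartic classes such that
\[
H_0=H\qquad\text{and}\qquad H_{i-1}+H_{i+1}=kH_i\quad\text{for all }i.
\]
For the rest of this section we fix a $k$-chain, and we set
\[
D=H_1,\qquad \alpha=\frac{k+\sqrt{k^2-4}}{2}.
\]
The number $\alpha$ is irrational, $\alpha+\alpha^{-1}=k$, and
\begin{equation}\label{alpha}
k-1<\alpha<k.
\end{equation}
Squaring $H_{j-1}=kH_j-H_{j+1}$ gives $H_j\cdot H_{j+1}=2k$. Therefore
\begin{equation}\label{products}
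H_i\cdot H_j=2(\alpha^{i-j}+\alpha^{j-i})\quad\text{for all }i,j,
\end{equation}
because both sides satisfy the same recursion in $i$ and agree for
$i=j,j+1$.

Define integers $u_i$ by $u_0=0$, $u_1=1$ and $u_{i-1}+u_{i+1}=ku_i$.
Explicitly, $u_i=(\alpha^i-\alpha^{-i})/(\alpha-\alpha^{-1})$. Then
$H_i=u_iD-u_{i-1}H$. We record the class $nD+bH$ by the vector
$(n,b)\in\ZZ^2$, so that $H_i$ is recorded by
\[
v_i=(u_i,-u_{i-1}).
\]
For example $v_0=(0,1)$, $v_1=(1,0)$ and $v_2=(k,-1)$.

\begin{Lemma}\label{cone}
Let $n\geq0$ and $b$ be integers.
\begin{enumerate}
\item[(a)] If $n+\alpha b<0$, then $H^0(nD+bH)=0$.
\item[(b)] If $n+\alpha b\geq0$, then $(n,b)=rv_i+sv_{i+1}$ for some
integers $i,r,s\geq0$. Moreover, $H^0(nD+bH)\neq0$ and $H^1(nD+bH)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{products} we have
\[
(nD+bH)\cdot H_i=2\alpha^{i-1}(n+\alpha b)+2\alpha^{-i}(\alpha n+b).
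\]
This is negative for $i\gg0$. As $H_i$ is ample, $nD+bH$ is not
effective.

(b) We may assume that $(n,b)\neq(0,0)$. Then $n+\alpha b>0$, since
$\alpha$ is irrational. The recursion shows that
$\det(v_i,v_{i+1})=-1$ for all $i$. Hence the rays through
$v_0,v_1,v_2,\ldots$ turn clockwise in the half plane $n\geq0$,
starting from the positive $b$-axis. Their slopes $-u_{i-1}/u_i$ tend
to $-1/\alpha$. So $(n,b)$ lies in the cone spanned by $v_i$ and
$v_{i+1}$ for some $i\geq0$. These two vectors form a basis of $\ZZ^2$,
which proves the first assertion. It follows that
$nD+bH=rH_i+sH_{i+1}$ is zero or very ample. In particular it has a
nonzero section, and Lemma \ref{vanishing} applies.
\end{proof}

We shall use the Castelnuovo--Mumford lemma \cite[Theorem 2]{Mu} in the
following form. If $F,L\in\Pic S$, the class $F$ is very ample, and
$H^1(L-F)=H^2(L-2F)=0$, then the multiplication map
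$H^0(L)\otimes H^0(F)\to H^0(L+F)$ is surjective.

\begin{Lemma}\label{mult}
Let $E$ and $F$ be two consecutive members of the chain, in either
order. Then for all $r\geq0$ and $s\geq1$ the multiplication map
\[
H^0(rE+sF)\otimes H^0(F)\longrightarrow H^0(rE+(s+1)F)
\]
is surjective.
\end{Lemma}

\begin{proof}
For $r=0$ this holds because $F$ is a quartic class. Let $r\geq1$. By
Lemma \ref{vanishing} we have $H^1(rE+(s-1)F)=0$. The space
$H^2(rE+(s-2)F)$ is dual to $H^0((2-s)F-rE)$, and the latter is zero
since
\[
((2-s)F-rE)\cdot F=4(2-s)-2kr\leq4-2k<0.
\]
The assertion now follows from the Castelnuovo--Mumford lemma.
\end{proof}

\section{The Existence of Chains}

We give two constructions. The first produces every value of $k$ over
the complex numbers. For even $k$ the lattices which occur in it were
used by Oguiso \cite{Og}.

\begin{Proposition}\label{complex}
For every $k\geq3$ there is a smooth quartic surface in $\PP^3_\CC$
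which carries a $k$-chain.
\end{Proposition}

\begin{proof}
Let $\Lambda$ be the lattice with basis $e,f$, where $e^2=f^2=4$ and
$e\cdot f=2k$. It is even of signature $(1,1)$. Every even lattice of
signature $(1,\rho-1)$ with $\rho\leq10$ is the Picard lattice of a
complex projective K3 surface \cite[Corollary 2.9]{Mo}. So we may choose
such a surface $S$ with $\Pic S=\Lambda$.

We have $(ae+bf)^2=4(a^2+kab+b^2)$, and $k^2-4$ is not a square. Hence
no nonzero class has square $0$ or $-2$. By adjunction, every
irreducible curve on $S$ has positive self-intersection. By the Hodge
index theorem and the Nakai criterion, the ample classes are therefore
exactly the classes in one of the two components of the cone
$\{L: L^2>0\}$. Since $e\cdot f>0$, the classes $e$ and $f$ lie in the
same component. After replacing $(e,f)$ by $(-e,-f)$ if necessary, both
are ample.

Define $H_i$ by $H_0=e$, $H_1=f$ and $H_{i-1}+H_{i+1}=kH_i$. Induction
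in both directions gives $H_i^2=4$ and $H_i\cdot H_{i+1}=2k>0$. Thus
all $H_i$ are ample. By the results of Saint-Donat \cite{SD}, an ample
class of square $4$ on a complex K3 surface without nonzero classes of
square zero is very ample, and it embeds the surface as a quartic in
$\PP^3$. If we embed $S$ by $H_0$, then $(H_i)$ is a $k$-chain.
\end{proof}

The second construction works in every characteristic. It is Cayley's
construction of three isomorphic determinantal quartics, which is
studied in \cite{FGGL}. We include the proof to make clear that no
assumption on the Picard group is needed. Define
\[
k_0=2,\qquad k_1=3,\qquad k_{j+1}=3k_j-k_{j-1}.
\]
This is the strictly increasing sequence $2,3,7,18,47,\ldots$.

\begin{Proposition}\label{cayley}
Over every infinite field $K$ there is a smooth quartic surface which
carries a $k_j$-chain for each $j\geq1$.
\end{Proposition}

\begin{proof}
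Let $V_0,V_1,V_2$ be vector spaces of dimension four, and let $\tau$ be
a trilinear form on $V_0\times V_1\times V_2$. For $i\in\ZZ$ we read the
index of $V_i$ modulo $3$, and we write $\PP(V_i)$ for the space of
lines in $V_i$. A vector $v\in V_i$ determines a bilinear form $\tau(v)$
on $V_{i+1}\times V_{i-1}$. Let $S_i\subset\PP(V_i)$ be defined by
$\det\tau(v)=0$.

The determinantal hypersurface in the space $\PP^{15}$ of $4\times4$
matrices is singular exactly at the matrices of rank at most two, and
these form a subvariety of codimension four. By Bertini's theorem its
intersection with a general $\PP^3$ is a smooth quartic. Hence for each
$i$ the surface $S_i$ is a smooth quartic for all $\tau$ in a nonempty
Zariski open set. As $K$ is infinite, we can choose $\tau$ over $K$ such
that $S_0,S_1,S_2$ are all smooth. Then $\tau(v)$ has rank three at
every point of $S_i$. Its two kernels define line subbundles
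\[
\mathcal K_i^+\subset V_{i+1}\otimes\OO_{S_i},\qquad
\mathcal K_i^-\subset V_{i-1}\otimes\OO_{S_i}.
\]

Let $Z_i\subset\PP(V_i)\times\PP(V_{i+1})$ be the subscheme of pairs
$(v,w)$ for which the linear form on $V_{i-1}$ obtained by inserting $v$
and $w$ into $\tau$ is zero. The first projection identifies $Z_i$ with
$\PP(\mathcal K_i^+)=S_i$, and the second identifies it with
$\PP(\mathcal K_{i+1}^-)=S_{i+1}$. We obtain isomorphisms
$\varphi_i\colon S_i\to S_{i+1}$ such that
\[
\mathcal K_i^+=\varphi_i^*\OO(-1),\qquad
\mathcal K_i^-=(\varphi_{i-1}^{-1})^*\OO(-1).
\]
The adjugate of a $4\times4$ matrix of rank three is a nonzero element
of the tensor product of its two kernels, and its entries are cubic in
the entries of the matrix. So the adjugate of $\tau(v)$ is a nowhere
vanishing section of
$\mathcal K_i^+\otimes\mathcal K_i^-\otimes\OO_{S_i}(3)$.

Put $S=S_0$. For $i>0$ identify $S$ with $S_i$ by
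$\varphi_{i-1}\circ\cdots\circ\varphi_0$, and for $i<0$ by
$\varphi_i^{-1}\circ\cdots\circ\varphi_{-1}^{-1}$. Let $D_i\in\Pic S$
correspond to the hyperplane class of $S_i$. The $D_i$ are quartic
classes, and the section just found shows that $D_{i-1}+D_{i+1}=3D_i$.
By induction on $j$ we get
\[
D_{i-j}+D_{i+j}=k_jD_i\quad\text{for all }i\in\ZZ,\ j\geq0.
\]
Hence $(D_{ij})_{i\in\ZZ}$ is a $k_j$-chain for every $j\geq1$.
\end{proof}

\section{The Symbolic Powers of a Curve of Genus Three}

In this section and the next, $S$ is a smooth quartic with a $k$-chain
$(H_i)$, and we assume that $k\geq5$. We keep the notation of
Section 1.

Since $K$ is infinite, there is a smooth curve $C\in|H_{-1}|$. In the
embedding given by $H_{-1}$ it is a smooth plane quartic, so it is
geometrically integral of genus $3$. In the given embedding of $S$ its
degree is $H\cdot H_{-1}=2k$. Let $P\subset R$ be its homogeneous prime
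ideal and $\II\subset\OO_{\PP^3}$ its ideal sheaf.

The sheaves $\II^j/\II^{j+1}$ are locally free on $C$. Hence
$\OO_{\PP^3}/\II^n$ has no embedded points, and $P^{(n)}$ is the
saturation of $P^n$:
\[
P^{(n)}=\bigoplus_tH^0(\PP^3,\II^n(t)).
\]
We set $P^{(0)}=R$. Near a point of $C$ the ideal $\II$ is generated by
a regular sequence of length two, one member of which is a local
equation $q$ of $S$. Thus $\II^n\cap(q)=q\II^{n-1}$, and for each
$n\geq1$ there is an exact sequence
\begin{equation}\label{sequence}
0\longrightarrow\II^{n-1}(-4)\stackrel{Q}{\longrightarrow}\II^n
\longrightarrow\OO_S(-nC)\longrightarrow0.
\end{equation}

Let $\pi\colon R\to A=R/(Q)$ be the canonical map, and consider the
graded ideals
\[
\fa_n=\bigoplus_tH^0(S,\OO_S(-nC)(t))\subset A.
\]
The class of $C$ is $kH-D$. After fixing an isomorphism
$\OO_S(-C)\cong\OO_S(D-kH)$, we have identifications
\begin{equation}\label{pieces}
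(\fa_n)_{nk+b}=H^0(nD+bH)
\end{equation}
which are compatible with multiplication. We first compute the images
under $\pi$ of the symbolic and of the ordinary powers of $P$.

\begin{Lemma}\label{lift}
For all $n\geq1$ we have $P^{(n)}\cap(Q)=QP^{(n-1)}$ and
$\pi(P^{(n)})=\fa_n$.
\end{Lemma}

\begin{proof}
The first equality and the inclusion $\pi(P^{(n)})\subset\fa_n$ follow
by taking sections of the twists of \eqref{sequence}.

Let $t=nk+b$ be a degree with $(\fa_n)_t\neq0$. Then $n+\alpha b\geq0$
by Lemma \ref{cone}(a). We claim that
\[
H^1(\PP^3,\II^{n-j}(t-4j))=0\quad\text{for }j=1,\ldots,n,
\]
and we prove this by descending induction on $j$. For $j=n$ it holds
because line bundles on $\PP^3$ have no first cohomology. Let
$1\leq j<n$. By \eqref{sequence} and the induction hypothesis, it is
enough to show that the class
\[
(t-4j)H-(n-j)C=(n-j)D+\bigl(b+j(k-4)\bigr)H
\]
has no first cohomology on $S$. Since $k\geq5$, we have
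\[
(n-j)+\alpha\bigl(b+j(k-4)\bigr)
=(n+\alpha b)+j\bigl(\alpha(k-4)-1\bigr)>0.
\]
So Lemma \ref{cone}(b) gives the required vanishing, and the claim
follows.

The case $j=1$ of the claim, together with \eqref{sequence}, shows that
$(P^{(n)})_t\to(\fa_n)_t$ is surjective.
\end{proof}

\begin{Lemma}\label{ordinary}
For all $n\geq1$ we have
$\pi(P^n)=\fa_1^n=\bigoplus_{t\geq nk}(\fa_n)_t$.
\end{Lemma}

\begin{proof}
The first equality holds because $\pi(P)=\fa_1$. If $b\leq-1$, then
$1+\alpha b<0$. So by \eqref{pieces} and Lemma \ref{cone}(a), the ideal
$\fa_1$ is zero in degrees less than $k$. Hence
$\fa_1^n\subset\bigoplus_{t\geq nk}(\fa_n)_t$.

Conversely, let $b\geq0$. We apply Lemma \ref{mult} with $E=H$, $F=D$,
$r=b$ and $s=1,\ldots,n-1$, and find that
\[
H^0(D+bH)\otimes H^0(D)^{\otimes(n-1)}\longrightarrow H^0(nD+bH)
\]
is surjective. By \eqref{pieces} this says that
$(\fa_n)_{nk+b}\subset\fa_1^n$.
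\end{proof}

We now come to the main result.

\begin{Theorem}\label{main}
Let $n\geq1$. Then $P^{(n)}=P^n$ if and only if $n<k$. Moreover,
$P^{(k)}/P^k$ is a vector space of dimension four, concentrated in
degree $k^2-1$.
\end{Theorem}

\begin{proof}
By \eqref{pieces} and Lemmas \ref{lift} and \ref{ordinary} we have
\begin{equation}\label{quotient}
\pi(P^{(n)})/\pi(P^n)\cong\bigoplus_{b\leq-1}H^0(nD+bH),
\end{equation}
where the summand with index $b$ has degree $nk+b$.

Suppose that $n\leq k-1$. For $b\leq-1$ we have
$n+\alpha b\leq k-1-\alpha<0$ by \eqref{alpha}. So the right-hand side
of \eqref{quotient} is zero by Lemma \ref{cone}(a). Since
$P^n\subset P^{(n)}$, it follows that
\[
P^{(n)}=P^n+\bigl(P^{(n)}\cap(Q)\bigr)=P^n+QP^{(n-1)}.
\]
As $Q\in P$, induction on $n$ gives $P^{(n)}=P^n$.

Suppose that $n\geq k$. Then $n-\alpha>0$, so the summand with $b=-1$
in \eqref{quotient} is nonzero by Lemma \ref{cone}(b). Hence
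$P^{(n)}\neq P^n$.

Finally let $n=k$. By what we have shown,
$P^{(k)}\cap(Q)=QP^{k-1}\subset P^k$. Thus $P^{(k)}/P^k$ is isomorphic
to the module in \eqref{quotient}. Since $k-2\alpha<0$, the only
nonzero summand is $H^0(kD-H)=H^0(H_2)$. It has dimension four and lies
in degree $k^2-1$.
\end{proof}

Combining the theorem with Propositions \ref{complex} and \ref{cayley}
we obtain the following.

\begin{Corollary}\label{curves}
Assume that $K=\CC$ and $N\geq4$, or that $K$ is any infinite field and
$N=k_j-1$ for some $j\geq2$. Then there is a smooth geometrically
integral curve in $\PP^3_K$ of degree $2N+2$ and genus $3$ whose ideal
$P$ satisfies
\[
\Ass(R/P^n)=
\begin{cases}
\{P\}&\text{if }1\leq n\leq N,\\
\{P,\mm\}&\text{if }n>N.
\end{cases}
\]
In particular, over any infinite field $K$ there is no bound for which
\eqref{test} holds for all homogeneous primes of $K[x_0,\ldots,x_3]$.
\end{Corollary}

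\begin{Example}
For $k=5$ we get a smooth curve of degree $10$ in $\PP^3_\CC$ such that
$P^{(n)}=P^n$ for all $n\leq4=\dim R$, while $P^{(5)}$ contains a form
of degree $24$ which is not in $P^5$. For $k=7$ we get, over every
infinite field, a smooth curve of degree $14$ on a determinantal
quartic such that $P^{(n)}=P^n$ for all $n\leq6$, while $P^{(7)}$
contains a form of degree $48$ which is not in $P^7$.
\end{Example}

\section{The Generators of the Symbolic Rees Algebra}

Let $P$ be as in Section 3, and let
$\mathcal R_s(P)=\bigoplus_{n\geq0}P^{(n)}$ be its symbolic Rees
algebra. We call $n\geq2$ a {\em generating degree} if
\[
P^{(n)}\neq\sum_{0<j<n}P^{(j)}P^{(n-j)}.
\]
By Theorem \ref{main} the least generating degree is $u_2=k$. The later
ones are also governed by the vectors $v_i$.

\begin{Theorem}\label{rees}
Every generating degree is of the form $u_i$ with $i\geq2$, or of the
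form $u_i+u_{i+1}$ with $i\geq1$. All numbers of the first form are
generating degrees. If $k\geq6$, then so are all numbers of the second
form. In particular, for every $k\geq5$ the algebra $\mathcal R_s(P)$
is not Noetherian.
\end{Theorem}

\begin{proof}
Let $n\geq2$. By Lemma \ref{lift}, the kernel of the surjection
$P^{(n)}\to\fa_n$ is contained in $P\cdot P^{(n-1)}$. Hence $n$ is a
generating degree if and only if
$\fa_n\neq\sum_{0<j<n}\fa_j\fa_{n-j}$. Let us call $(n,b)$ {\em new} if
these two ideals differ in degree $nk+b$.

Suppose that $(n,b)$ is new. Then $b<0$ by Lemma \ref{ordinary}. By
Lemma \ref{cone} we can write $(n,b)=rv_i+sv_{i+1}$ with $r,s\geq0$,
and $i\geq1$ because $b<0$. The first coordinates of $v_i$ and
$v_{i+1}$ are then positive. If $r\geq2$ or $s\geq2$, then Lemma
\ref{mult} shows that $(n,b)$ is not new. Hence $r,s\leq1$, which
proves the first assertion.

For the converse fix $i\geq1$, and let $\lambda$ be the linear form on
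$\ZZ^2$ with $\lambda(v_i)=\lambda(v_{i+1})=1$. The recursion gives
$\lambda(v_{i-1})=\lambda(v_{i+2})=k-1$, and it shows that the values
$\lambda(v_j)$ increase as $j$ moves further away from $i$ and $i+1$.
By Lemma \ref{cone}, every nonzero vector $(m,c)$ with $m\geq0$ and
$H^0(mD+cH)\neq0$ is a sum of vectors $v_j$. So it satisfies
$\lambda(m,c)\geq1$, with equality only for $v_i$ and $v_{i+1}$.

It follows that $v_i$ is not the sum of two such vectors. As
$H^0(H_i)\neq0$, the vector $v_i$ is new for $i\geq2$. It also follows
that the only way to write $v_i+v_{i+1}$ as the sum of two such vectors
is the obvious one. Hence $v_i+v_{i+1}$ is new unless
\[
H^0(H_i)\otimes H^0(H_{i+1})\longrightarrow H^0(H_i+H_{i+1})
\]
is surjective. The source has dimension $16$. By Riemann--Roch and
Lemma \ref{vanishing}, the target has dimension
$2+\frac12(H_i+H_{i+1})^2=2k+6$, which exceeds $16$ if $k\geq6$.

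Finally, a Noetherian graded ring is finitely generated over its part
of degree zero, and so has only finitely many generating degrees.
\end{proof}

\begin{Remark}
The first prime ideal in a polynomial ring with a non-Noetherian
symbolic Rees algebra was found by Roberts \cite{Ro}. Theorems
\ref{main} and \ref{rees} show that such an algebra can coincide with
the ordinary Rees algebra in arbitrarily many initial degrees, with the
number of variables fixed at four.
\end{Remark}

\section{On Huneke's Question in Regular Local Rings}

We now transport the examples to other regular rings.

\begin{Theorem}\label{local}
Let $T$ be a regular local ring of dimension $d\geq4$ which contains an
infinite field $K$, and let $2\leq h\leq d-2$. Let $N=k_j-1$ with
$j\geq2$; if $K=\CC$, we allow any $N\geq4$. Then $T$ has a prime ideal
$\fq$ of height $h$ such that, for $n\geq1$,
\[
\fq^{(n)}=\fq^n\quad\text{if and only if}\quad n\leq N.
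\]
\end{Theorem}

\begin{proof}
Let $P\subset R$ be the ideal of Corollary \ref{curves}. We set
\[
R'=R[z_1,\ldots,z_{d-h-2}],\qquad R''=R'[y_1,\ldots,y_{h-2}],
\]
and $P''=PR''+(y_1,\ldots,y_{h-2})$. Then $R''$ is a polynomial ring in
$d$ variables, and $P''$ is a homogeneous prime of height $h$. As an
$R'$-module,
\[
R''/(P'')^n\cong\bigoplus_{|a|<n}\bigl(R'/P^{n-|a|}R'\bigr)\,y^a.
\]
The associated primes of this module over $R''$ contain all the $y_i$,
and contraction maps them bijectively onto its associated primes over
$R'$. By Corollary \ref{curves}, the ideal $(P'')^n$ is therefore
primary if and only if $n\leq N$. All associated primes are
homogeneous, so this remains true in the localization $B$ of $R''$ at
its graded maximal ideal.

Send the $d$ variables to a regular system of parameters of $T$. The
resulting local homomorphism $B\to T$ is flat
\cite[Theorem 23.1]{Ma}, and the maximal ideal of $B$ generates that of
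$T$. Let $\fq=P''T$, and let $\kappa$ be the residue field of $T$. By
flatness, the associated graded ring of $T/\fq$ is
$(R''/P'')\otimes_K\kappa$. This ring is a domain, because the curve is
geometrically integral. Hence $\fq$ is a prime ideal, and its height is
$h$.

Again by flatness \cite[Theorem 23.2]{Ma}, we have
\[
\Ass_T(T/\fq^n)=
\bigcup_{\mathfrak p\in\Ass_B(B/(P'')^nB)}\Ass_T(T/\mathfrak pT),
\]
where each set in the union is nonempty and consists of primes lying
over $\mathfrak p$. Thus $\fq^n$ is primary if and only if $(P'')^nB$
is primary, that is, if and only if $n\leq N$.
\end{proof}

\begin{Corollary}\label{dichotomy}
Let $T$ be a regular local ring containing an infinite field. There is
a number $N$ such that \eqref{test} holds for all prime ideals of $T$
if and only if $\dim T\leq3$.
\end{Corollary}

\begin{proof}
If $\dim T\geq4$, there is no such number by Theorem \ref{local}. Let
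$\dim T\leq3$. The powers of the maximal ideal and of the primes of
height at most one are primary. The remaining primes have height two in
dimension three, and for them $N=2$ works by the theorem of Huneke
\cite{Hu} quoted in the introduction.
\end{proof}

\begin{Remarks}
(a) The degrees of our curves grow with $N$. So the examples do not
exclude bounds which involve further invariants of the ideal, such as
the bounds in \cite{MN} and \cite{DMN}. They do exclude every bound in
terms of the dimension of the ring, the height of the ideal, and the
least degree of a form in the ideal, since $Q\in P$.

(b) Theorem \ref{local} says nothing about primes of height $d-1$. We
do not know whether \eqref{test} holds for these primes with a bound
depending only on $d$.
\end{Remarks}

\end{document}
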